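# Deterministic Submodular Maximization under Matroid and Knapsack Constraints by Comparator-Uniform Linearization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study deterministic maximization of a nonnegative submodular function subject to a matroid and any fixed number of knapsack constraints. For monotone objectives we obtain the coefficient $1-1/\mathrm e-\varepsilon$ with polynomially many oracle queries. This is optimal even among randomized algorithms. For general objectives we obtain $45/98-\varepsilon$, where $45/98=0.4591\ldots$. The previous deterministic coefficients were $0.401$ for one matroid and $1/\mathrm e-\varepsilon$ for one knapsack, and no polynomial-query algorithm exceeds $0.4705$.

Both coefficients come from a comparison between a fractional state and every feasible set, whose linear term does not depend on that set. Earlier comparisons of this kind are evaluated by sampling a product distribution. We replace that distribution by one on unions of a constant number of cells. A single local search makes the cells nearly additive and selects integral representatives for the very small coordinates. An exchange argument over whole cells then gives a comparison whose terms can be computed exactly.

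## 1 Introduction

A set function is submodular if the gain from adding an element can only decrease as the set grows. Coverage functions are monotone examples, and directed cut functions are non-monotone ones. We maximize such a function over sets that are independent in a matroid and fit $d$ budgets, for instance selections that obey both group quotas and spending limits.

The strongest algorithms optimize the multilinear extension, which they evaluate by sampling. Buchbinder and Feldman (2018) asked whether algorithms based on this extension can be derandomized. The optimal coefficient is now known deterministically for a monotone objective under one matroid. Large gaps remain when a budget is added or monotonicity is dropped. We close the first gap and most of the second.

**Theorem 1 (Deterministic approximation).** *Fix an integer $d\ge0$ and $\varepsilon>0$. Given a nonnegative submodular function $f$ on $n$ elements, a matroid, and $d$ knapsack constraints, a deterministic algorithm returns a feasible set $S$ with*
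$$f(S)\ge\Bigl(\frac{45}{98}-\varepsilon\Bigr)\mathrm{OPT}.$$
*For monotone $f$, the coefficient is $1-1/\mathrm e-\varepsilon$. The number of value and independence queries is polynomial in $n$. For $d=0$, the degree of the polynomial does not depend on $\varepsilon$.*

**Table 1.** Deterministic coefficients, up to an arbitrarily small loss. The first three coefficient columns concern non-monotone objectives.

| Result | One matroid | One knapsack | Matroid and $d$ budgets | Monotone, matroid and $d\ge1$ budgets |
|---|---|---|---|---|
| Sarpatwar et al. (2019) | — | — | — | $0.432$ for $d=1$ |
| Sun et al. (2024) | $0.283$ | $1/4$ | — | — |
| Buchbinder and Feldman (2025) | $1/\mathrm e$ | — | — | — |
| Chen et al. (2026a) | $0.385$ | $1/\mathrm e$ | — | — |
| Chen et al. (2026b) | $0.401$ | — | — | — |
| This work | $45/98$ | $45/98$ | $45/98$ | $1-1/\mathrm e$ |

The monotone coefficient matches the randomized algorithm of Chekuri et al. (2010) and the oracle bound of Nemhauser and Wolsey (1978). The non-monotone coefficient is not known to be optimal. It is less than $0.005$ below the randomized coefficient $2\sqrt3-3$ of Aggarwal and Du (2026), and less than $0.012$ below the oracle bound $0.4704\ldots$ (Aggarwal and Lu, 2026; see also Feldman and Kuhnle, 2026).

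Our starting point is the comparator-uniform inequality that Aggarwal (2026) proves for $k$-submodular functions. A state $x$ determines an action, of value $v$, and a vector $g$, the *field*, such that
$$f(O)\le\Gamma v+\langle g,\mathbf 1_O-x\rangle\qquad\text{for every comparator }O.\tag{1}$$
The proof turns the comparator into the action one element at a time. It bounds each loss using a lower chain and a completed chain, and it orders the elements so that these bounds telescope.

This inequality suits derandomization because its proof involves only one state. The distribution used at $x$ can be built from scratch and discarded afterward, so its support does not grow with the number of iterations. It also need not approximate the multilinear extension. It only has to support the exchange argument.

There are two obstacles. A distribution of small support correlates the elements, and the algorithm cannot inspect the effect of these correlations on sets that involve $O$. In addition, a constant number of coins cannot represent coordinates of size $1/n$. We address the first by exchanging whole cells, so that near-additivity is needed only at sets the algorithm can query. We address the second by choosing representatives of the tiny coordinates in an auxiliary matroid. One potential function gives both properties.

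**Related work.** Inequalities of the form (1) are the upper-linearizations of Pedramfar and Aggarwal (2024). Aggarwal and Lu (2026) obtain the coefficient $4/9$ from a linear-fractional action map. Our non-monotone comparison follows the design in the first version of Aggarwal and Du (2026). The split into small and large coordinates, the two branches of the action, the averaging of two bounds over time with tail weights, and the use of a greedy minorant are theirs. Their theorem cannot be applied to our distribution, because a comparator may split a cell. We therefore prove the comparison for cells, with a simpler schedule that gives up a little in the coefficient.

Local search over colored solutions was used by Buchbinder and Feldman (2024) to derandomize the algorithm of Filmus and Ward (2014). We use the deterministic matroid rounding of Buchbinder and Feldman (2025) as a black box. Prefix enumeration follows Sviridenko (2004) and Kulik et al. (2013). For monotone objectives without a matroid, such enumeration can already be combined with the large-width algorithm of Azar and Gamzu (2012). The new part of our monotone result is the combination of the two kinds of constraint.

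**Contributions and organization.** Section 2 fixes the model.

- Section 3 constructs balanced colorings (Lemma 3) and proves the comparison for them (Theorem 5).
- Section 4 turns the comparison into a deterministic fractional algorithm (Theorem 6).
- Section 5 rounds under the matroid and the budgets together, and removes the assumption of small costs.

Section 6 concludes. Appendices A–D contain the remaining proofs for Sections 2–5, in that order.

## 2 Problem Setup

Let $V$ have $n$ elements, and let $f:2^V\to\mathbb R_{\ge0}$ be submodular. Write $f(C\mid A)=f(A\cup C)-f(A)$, so that $f(e\mid A)=0$ for $e\in A$. A set $S$ is feasible if it is independent in a matroid $\mathcal M$ and $c_m(S)\le1$ for all $m\in[d]$, where the costs $c_{m,e}$ are nonnegative. Let $P(\mathcal M)$ be the independence polytope, and put
$$P=\{x\in P(\mathcal M):\langle c_m,x\rangle\le1\text{ for all }m\}.$$
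The value oracle accepts every subset of $V$. We count value and independence queries and use real arithmetic. Separation over $P(\mathcal M)$ takes polynomially many independence queries (Cunningham, 1984).

An instance is *$\theta$-reduced*, for $0<\theta\le1/2$, if the matroid has no loops, every cost is at most $\theta$, and $1/2\le\mathrm{OPT}\le1$. Subadditivity then gives $0\le f\le n$. Until Section 5.2, all instances are reduced.

**Lemma 2 (Elementary bounds).**

*(a) For every $A\subseteq V$,*
$$\sum_{e\in V}(-f(e\mid A))_+\le f(A),\qquad \sum_{e\in A}(f(e\mid A-e))_+\le\max_{A'\subseteq A}f(A').$$

*(b) Let $\varphi$ be nonnegative and submodular, and let $y\in[0,1]^V$. Order $V$ by nonincreasing $y_e$, and let $h_e$ be the marginal of $e$ with respect to its predecessors. Then*
$$\varphi(A)\ge\varphi(\varnothing)+\langle h,\mathbf 1_A\rangle\ \text{ for all }A,\qquad \varphi(\varnothing)+\langle h,y\rangle=\int_0^1\varphi(\{e:y_e>t\})\,dt.$$

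*(c) Let $0\le a'\le a\le1$. Suppose a random set $R$ contains each element of $A$ with probability at least $a$ and each other element with probability at most $a'$. Then $\mathbb E\varphi(R)\ge(a-a')\varphi(A)$. No independence is required.*

*(d) If $A$ is a union of $s\ge1$ independent sets and $c_m(A)\le\kappa$ for all $m$, then $f(A')\le s+2d\kappa$ for every $A'\subseteq A$.*

## 3 Comparator-Uniform Linearization without Sampling

We treat the two cases of Theorem 1 together. In the general case, put
$$b=\frac9{10},\qquad\Gamma=1+b+\frac1{4b}=\frac{98}{45}.$$
In the monotone case, put $\Gamma=\mathrm e/(\mathrm e-1)$.

### 3.1 Balanced colorings

Let $\delta\le1/32$ be a power of two. A state $x\in P$ is *$\delta$-regular* if each coordinate is either less than $\delta$ or a multiple of $\delta$. The elements of $V_*=\{e:x_e<\delta\}$ are *tiny*. The others form classes $V_i=\{e:x_e=i\delta\}$ of *level* $a_i=i\delta$, for $1\le i\le1/\delta$.

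A *selection* is a set $V_0\subseteq V_*$, treated as one more class of level $a_0=\delta$. Let $\bar x$ equal $\delta$ on $V_0$, zero on $V_*\setminus V_0$, and $x$ elsewhere. The selection is *admissible* if $\bar x\in P(\mathcal M)$.

For a positive integer $r$, put
$$K=1+\frac1\delta,\qquad U=\frac{4d+1}{\delta},\qquad\eta=\frac{\delta^2}{12KU},\qquad\ell=\frac r\eta,\qquad L=\ell-3r.$$
A *coloring* consists of an admissible selection and a partition of each of the $K$ classes into $\ell$ possibly empty *cells*.

A coloring defines the following experiment. Independently for each class $i$, order its cells uniformly at random and draw an offset $\xi_i$ uniformly from $\{r,\ldots,2r-1\}$.

- The first $\xi_i$ cells join the *base* $B$.
- The next $L$ cells are the *slots* of the class.
- The remaining cells join the *discarded set* $N$.

The offsets prevent the experiment from concentrating on any one vector of cell counts. All coins used below are independent of each other, of the orders, and of the offsets.

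In the general case, an element is *small* if $x_e\le1/10$ and *large* otherwise. In the monotone case every element is small. Classes and slots inherit these names. Each small slot receives a uniform threshold in $[0,1]$. For $t\in[0,1]$, let $S(t)$ be the union of $B$ and the small slots whose thresholds are at most the following values for their classes:
$$z_0(t)=\frac{\delta\ell t}{L},\qquad z_i(t)=1-\mathrm e^{-a_it}\quad(i\ge1).$$
The *action* consists of $S(1)$ and the large slots, each included with probability $a_i/(b+a_i)$. Its expected value $v$ is the *value of the coloring*.

A *probe* is a process $Q(t)=S(t)\cup A$, where $A$ includes each large slot by its own coin of a prescribed probability, possibly zero or one. Define a vector $u(Q(t))$ by
$$u_e(Q(t))=\mathbb E\bigl[\mathbf 1\{e\notin N\}\,f(e\mid Q(t))\bigr]$$
for small $e$, including unselected tiny $e$, and by zero for large $e$.

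For fixed parameters, these experiments produce only a constant number of sets. The algorithm evaluates their expectations by enumeration.

**Lemma 3 (Balanced coloring).** *Let $r$ be sufficiently large and $\theta$ sufficiently small in terms of $d$ and $\delta$. Let $x$ be $\delta$-regular, and let $\nu$ be a fixed nonnegative measure of mass at most $3$ on pairs of a probe and a time. A deterministic algorithm, using $O_{d,\delta,r}(1)\,n^{O(1)}$ queries, finds a coloring with the following properties.*

*(C0) $\langle c_m,\bar x\rangle\le1+\delta$ for every $m$.*

*(C1) Let $C$ be a slot, and let $Q$ consist of $B$ and other slots chosen by independent coins of any probabilities. Then*
$$\mathbb E\sum_{e\in C}\bigl[f(e\mid Q)-f(e\mid Q\cup C-e)\bigr]\le\frac{\delta}{K\ell}.$$

*(C2)*
$$\int\langle u(Q(t)),x\rangle\,d\nu\le\int\frac{d}{dt}\mathbb Ef(Q(t))\,d\nu+50(d+1)\delta.$$

Submodularity places $f(C\mid Q)$ between the two sums in (C1), so a slot is nearly additive on average. Property (C2) says that the process gains almost as fast as the fractional direction $x$ predicts, although unselected tiny elements never occur in it.

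### 3.2 The averaging schedule

For the general case, put $t_0=5/12$ and define
$$\mu(t)=\frac9{10}+\frac{144}{475}\min\{t,t_0\},\qquad W(t)=\int_t^1\mu,\qquad\lambda=\frac\mu b-W,$$
$$\rho(q,t)=\Bigl(1+\frac qb\Bigr)\bigl(\mu(t)+(1-q)W(t)\bigr).$$

**Lemma 4 (Schedule).**

*(a) We have $W(0)=1$ and $0\le\lambda\le65/57$. On $[0,t_0]$, $\lambda\le13/24$.*

*(b) For $1/2\le q\le1$ and $0\le t\le1$, we have $\rho(q,t)\le\Gamma$. Moreover, $\rho(1,t)=\frac{19}{10}+\frac{16}{25}\min\{t,t_0\}$.*

*(c) The number $I=\int_0^{t_0}(1-t/10)\lambda\,dt$ satisfies $I\le1/9$ and*
$$\int_0^1\Bigl(1-\frac t{10}\Bigr)\mu\,dt+I-\frac19\int_{t_0}^1\Bigl(1-\frac t{10}\Bigr)\lambda\,dt\ge1.$$

### 3.3 From balanced colorings to a comparator-uniform comparison

**Theorem 5 (Structural comparison).** *Let $x$, $r$, and $\theta$ be as in Lemma 3. With $O_{d,\delta,r}(1)\,n^{O(1)}$ queries, one can deterministically compute a coloring satisfying (C0), its value $v$, and a vector $g$ with $\|g\|_\infty\le5n$, such that*
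$$\boxed{(1-\delta)f(O)\le\Gamma v+\langle g,\mathbf 1_O-x\rangle+51(d+1)\delta\qquad\text{for every }O\subseteq V.}\tag{2}$$

**Proof.** Write $\alpha\lesssim\beta$ if $\alpha\le\beta+\langle g',\mathbf 1_O-x\rangle$ for a vector $g'$ that does not depend on $O$. Each such vector below is an explicit combination of expected marginals. Steps 1–5 treat the general case, and Step 6 treats the monotone case.

*Step 1: three chains.* For a large slot $C_j$ of level $x_j$, put
$$p_j=\frac{x_j}{b+x_j},\qquad q_j=\max\{x_j,1-x_j\},\qquad w_j=\frac{q_j(1-q_j)}b.$$
Number the large slots $C_1,\ldots,C_J$ so that $q_j$ is nonincreasing, and put $q_0=1$, $w_0=0$, and $w_{J+1}=1/(4b)$. The sequence $w_j$ is then nondecreasing. We will use
$$x_j(1-p_j)=bp_j,\qquad(1-x_j)p_j=w_j(1-p_j),\qquad\frac{p_j}{1-p_j}\le\frac{q_j}b.\tag{3}$$

Give slot $j$ a coin of success probability $p_j$. Let $\Pi_j(t)$ be the union of $S(t)$ and the successful slots among the first $j$. This is the lower chain. With $C_{>j}=C_{j+1}\cup\cdots\cup C_J$, the main and completed chains are
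$$M_j(t)=\Pi_j(t)\cup(O\cap C_{>j}),\qquad T_j(t)=\Pi_j(t)\cup C_{>j}.$$
All three agree at $j=J$. Put $Y_j(t)=\mathbb Ef(T_j(t))$ and $Z(t)=\mathbb Ef(\Pi_0(t))$, so that $v=Y_J(1)$.

Let $\chi_j=q_j-q_{j+1}$ for $0\le j<J$, and let $\chi_J=b+q_J$. Take the coloring of Lemma 3 for the measure $\nu$ with time density $bW$ on the probe $\Pi_0$ and time density $\lambda\chi_j$ on the probe $T_j$. Its mass is at most $(1+b)/b<3$.

Let $O_s$ be the set of small elements of $O\setminus N$. Define
$$D(A)=f(O_s\mid A),\qquad G(t)=\mathbb Ef(M_0(t)\cup O_s),\qquad X(t)=\mathbb Ef(T_0(t)\cup O_s).$$
Adding large elements to $A$ can only decrease $D(A)$.

We have $M_0(0)\cup O_s=B\cup(O\setminus N)$. An element lies in $B$ with probability at most $2\eta$, and the same holds for $N$. Lemma 2(c) gives the first inequality in
$$(1-\delta)f(O)\le G(0)\le G(t)+X(0)-X(t).\tag{4}$$
The second is submodularity: the small elements added between times $0$ and $t$ gain at least as much on the main chain as on the completed chain.

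*Step 2: exchanging one slot.* Fix $t$, and consider the loss $f(M_{j-1}\cup O_s)-f(M_j\cup O_s)$. If coin $j$ fails, the step removes $O\cap C_j$, and the loss is at most
$$\sum_{e\in O\cap C_j}f(e\mid\Pi_{j-1}).$$
If the coin succeeds, the step adds $C_j\setminus O$. With $A=T_{j-1}\setminus(C_j\setminus O)$, the loss is at most
$$\begin{aligned}-f(C_j\setminus O\mid A\cup O_s)&=-f(C_j\setminus O\mid A)+D(A)-D(T_{j-1})\\&\le-\sum_{e\in C_j\setminus O}f(e\mid T_{j-1}-e)+D(T_{j-1}\setminus C_j)-D(T_{j-1}).\end{aligned}$$
Neither bound depends on coin $j$, so in expectation they receive the weights $1-p_j$ and $p_j$.

The expectations of the two sums are affine in $\mathbf 1_O$. Replacing $\mathbf 1_O$ by $x$ changes them by a linear term and leaves
$$x_j(1-p_j)\,\mathbb E\sum_{e\in C_j}f(e\mid\Pi_{j-1})-(1-x_j)p_j\,\mathbb E\sum_{e\in C_j}f(e\mid T_{j-1}-e).$$
By (C1) and (3), this is at most
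$$\begin{aligned}&bp_j\,\mathbb Ef(C_j\mid\Pi_{j-1})-w_j(1-p_j)\,\mathbb Ef(C_j\mid T_{j-1}\setminus C_j)+\frac\delta{K\ell}\\&\qquad=b\,\mathbb E\bigl[f(\Pi_j)-f(\Pi_{j-1})\bigr]+w_j(Y_j-Y_{j-1})+\frac\delta{K\ell}.\end{aligned}$$

Put $D_j=\mathbb ED(T_j)$. Then
$$D_j-D_{j-1}=(1-p_j)\,\mathbb E\bigl[D(T_{j-1}\setminus C_j)-D(T_{j-1})\bigr]\ge0.$$
By (3), the terms involving $D$ therefore contribute at most $(q_j/b)(D_j-D_{j-1})$.

*Step 3: two bounds at each time.* Define
$$\Psi=(1+b)Y_J-bZ+\sum_{j=1}^Jw_j(Y_j-Y_{j-1}).$$
Sum Step 2 over the $J\le K\ell$ slots. The chain ends at expected value $Y_J+D_J$, so
$$G\lesssim\Psi+D_J+\sum_{j=1}^J\frac{q_j}b(D_j-D_{j-1})+\delta=\Psi+\frac1b\Bigl(\sum_{j=0}^J\chi_jD_j-D_0\Bigr)+\delta.$$
For every probe $Q$, submodularity gives $\mathbb ED(Q)\le\langle u(Q),\mathbf 1_O\rangle\lesssim\langle u(Q),x\rangle$. Since $\chi_j\ge0$ and $D_0=X-Y_0$,
$$G\lesssim\Psi+\frac1b\Bigl(\sum_{j=0}^J\chi_j\langle u(T_j),x\rangle-X+Y_0\Bigr)+\delta.\tag{5}$$

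Step 2 with $O_s$ replaced by the empty set gives $\mathbb Ef(M_0)\lesssim\Psi+\delta$. Since $D(M_0)\le D(\Pi_0)$, we also have
$$G\lesssim\Psi+\langle u(\Pi_0),x\rangle+\delta.\tag{6}$$

*Step 4: averaging over time.* Give (5) the density $b\lambda$ and (6) the density $bW$. These add to the probability density $\mu$. By (4) and (C2),
$$G(0)\lesssim\int_0^1\Bigl(\mu\Psi+bWZ'+\lambda\sum_{j=0}^J\chi_jY_j'\Bigr)dt+\mathcal R+51(d+1)\delta,\tag{7}$$
where
$$\mathcal R=X(0)-\int_0^1(\mu+\lambda)X\,dt+\int_0^1\lambda Y_0\,dt.$$

Integration by parts gives $\int\mu\Psi=\Psi(0)+\int W\Psi'$, and the terms in $Z'$ cancel. Moreover,
$$1+b+w_j=\Bigl(1+\frac{q_j}b\Bigr)(b+1-q_j),\qquad\sum_{j'\ge j}\chi_{j'}=b+q_j.$$
Hence the integral in (7) equals
$$\Psi(0)+\int_0^1\rho(1,t)Y_0'\,dt+\sum_{j=1}^J\int_0^1\rho(q_j,t)(Y_j-Y_{j-1})'\,dt.\tag{8}$$
Each difference $Y_j-Y_{j-1}=-(1-p_j)\mathbb Ef(C_j\mid T_{j-1}\setminus C_j)$ is nondecreasing in $t$. By Lemma 4(b), we may therefore replace $\rho(q_j,t)$ by $\Gamma$ in the last sum.

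Summation by parts gives
$$\Psi(0)=\Gamma Y_J(0)-bZ(0)-\sum_{j=0}^J(w_{j+1}-w_j)Y_j(0).$$
Choose $T_j(0)$ with probability $4b(w_{j+1}-w_j)$. The chosen set contains a given large slot of level $a$ with probability
$$4b\Bigl(\frac{\Gamma a}{b+a}-a\Bigr).$$
The expression in parentheses is concave in $a$. It equals $53/450$ at $a=1/10$ and $25/171>53/450$ at $a=1$. Conditional on the orders and offsets, apply Lemma 2(c) to $A\mapsto f(B\cup A)$ on the union of the large slots. This gives
$$\Psi(0)\le\Gamma Y_J(0)-\frac{53}{450}Y_0(0).$$

Lemma 4(b) and another integration by parts give
$$\int_0^1(\Gamma-\rho(1,t))Y_0'\,dt=\frac{Y_0(1)}{90}-\frac5{18}Y_0(0)+\frac{16}{25}\int_0^{t_0}Y_0\,dt.$$
Since $5/18-53/450=4/25$, expression (8) is at most
$$\Gamma v+\frac4{25}Y_0(0)-\frac{Y_0(1)}{90}-\frac{16}{25}\int_0^{t_0}Y_0\,dt.\tag{9}$$

*Step 5: the remaining terms.* A small slot is present at time $t$ with probability at most $t/10$. Lemma 2(c), applied conditionally with $A=\varnothing$, gives
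$$X(t)\ge(1-t/10)X(0),\qquad Y_0(t)\ge(1-t/10)Y_0(0).\tag{10}$$

Next apply Lemma 2(b) to $\varphi(A)=\mathbb Ef(T_0(t)\cup(A\setminus N))$ on the small elements, with $y=x$. These coordinates are at most $1-b$, so the resulting vector $h(t)$ satisfies
$$X(t)\ge bY_0(t)+\langle h(t),\mathbf 1_O-x\rangle.$$
Thus $Y_0\lesssim X/b$. Using this on $[t_0,1]$,
$$\mathcal R\lesssim X(0)-\int_0^{t_0}(\mu+\lambda)X\,dt-\int_{t_0}^1\Bigl(\mu-\frac\lambda9\Bigr)X\,dt+\int_0^{t_0}\lambda Y_0\,dt.$$
We have $\mu\ge\lambda/9$. By (10) and Lemma 4(c), the first three terms have a nonpositive sum.

Add the last term to (9). Since $\lambda\le16/25$ on $[0,t_0]$, inequality (10) bounds the total of the terms in $Y_0$ by
$$Y_0(0)\Bigl(\frac4{25}-\frac1{100}-\frac{47}{180}+I\Bigr)=Y_0(0)\Bigl(I-\frac19\Bigr)\le0.$$
Together with (4) and (7), this proves (2).

A large coordinate of the accumulated field is a combination of marginals of total weight at most one. For a small coordinate, the total absolute weight is at most $3+\int\lambda/b<5$. Thus $\|g\|_\infty\le5n$. The order defining $h(t)$ does not depend on $t$, so each coordinate is a fixed linear combination of a constant number of values of $f$.

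*Step 6: monotone objectives.* There are no large slots. Let $\nu$ have density $\mathrm e^t/(\mathrm e-1)$ on the probe $S$, and put $Y(t)=\mathbb Ef(S(t))$. Lemma 2(c), monotonicity, and submodularity give
$$(1-\delta)f(O)\le\mathbb Ef(S(t)\cup(O\setminus N))\le Y(t)+\langle u(S(t)),\mathbf 1_O\rangle.$$
Integrate against $\nu$, put $g=\int u(S(t))\,d\nu$, and apply (C2). The result is (2), because
$$\int(Y+Y')\,d\nu=\frac{\mathrm eY(1)-Y(0)}{\mathrm e-1}\le\Gamma v.\qquad\blacksquare$$

## 4 Fractional Optimization

If the coloring at $x$ has a low value, (2) gives a direction from $x$ toward every optimal set. A perceptron iteration can follow such directions only polynomially often. Its states need not be regular, so we round each state at several scales and average the resulting comparisons. A coordinate loses a noticeable fraction of its mass at only a few scales.

**Theorem 6 (Fractional optimization).** *Fix $d$ and $0<\varepsilon<1/12$. There is $\theta>0$ such that, on $\theta$-reduced instances, a deterministic algorithm finds a coloring satisfying (C0), with $51(d+1)^2\delta\le\varepsilon$ and*
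$$\Gamma v\ge\mathrm{OPT}-6\varepsilon.$$
*It uses $O_{d,\varepsilon}(1)\,n^{O(1)}$ queries, and the number of cells is bounded in terms of $d$ and $\varepsilon$.*

## 5 Integral Guarantees

### 5.1 Small costs

We use the following result.

**Theorem 7 (Buchbinder and Feldman, 2025, Theorem 1.2).** *Let $\varphi$ be nonnegative and submodular. Let $R$ be the union of $s$ given sets, each included independently with a given probability. If the vector of marginals of $R$ lies in $P(\mathcal M)$, a deterministic algorithm returns an independent set $S$ with $\varphi(S)\ge\mathbb E\varphi(R)$. It uses $O(n^22^s)$ value queries and $O(n^5\log^2n)$ independence queries.*

We apply this theorem to the objective minus a convex penalty for exceeding the budgets. That function is still submodular. Splitting the cells into cheap pieces makes the expected penalty small, and the penalty pays for deleting elements until the budgets hold.

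**Lemma 8 (Rounding a coloring).** *Let $\theta\le\delta^2$, and let $r$ be sufficiently large in terms of $d$ and $\delta$. From a coloring of value $v$ satisfying (C0), one can deterministically compute a feasible set $S$ with*
$$f(S)\ge v-(12d^2+1)\delta,$$
*using $O_{d,\delta,r}(1)\,n^{O(1)}$ queries.*

### 5.2 General costs

**Lemma 9 (Reduction).** *Suppose a deterministic algorithm has coefficient $\alpha$ on $\theta$-reduced instances. Then coefficient $(1-\varepsilon)\alpha$ is attainable on all instances with $O\bigl((n+1)^{\lceil d/(\theta\varepsilon)\rceil}\log(2n)\bigr)$ calls to it. The reduction preserves monotonicity.*

**Proof of Theorem 1.** On a reduced instance, Theorem 6 and Lemma 8 give a feasible set with
$$f(S)\ge\Gamma^{-1}\mathrm{OPT}-7\varepsilon\ge(\Gamma^{-1}-14\varepsilon)\mathrm{OPT}.$$
Apply Lemma 9 and rescale $\varepsilon$. For $d=0$, the enumeration exponent is zero. $\blacksquare$

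## 6 Conclusion

A comparator-uniform inequality lets a deterministic algorithm choose a new small probability space at every state, and local search finds one on which the exchange argument holds. For monotone objectives under a matroid and a fixed number of budgets, this shows that randomization does not improve the approximation threshold.

For non-monotone objectives, the deterministic coefficient rises to $45/98$. We have not shown that the deterministic and randomized thresholds coincide in that case. The dependence of our query bounds on $\varepsilon$ is an iterated exponential, which we have not tried to reduce.

## Appendix A. Proofs for Section 2

**Proof of Lemma 2.** (a) Let $C$ consist of the elements with negative marginal at $A$. Then
$$0\le f(A\cup C)\le f(A)+\sum_{e\in C}f(e\mid A).$$
For the second bound, let $A'$ consist of the elements $e\in A$ with $f(e\mid A-e)>0$. Adding them one at a time to the empty set gives $f(A')-f(\varnothing)\ge\sum_{e\in A'}f(e\mid A-e)$.

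(b) This is the greedy description of the Lovász extension. Add the elements of $A$ in the given order; each marginal is at least $h_e$. The inequality is an equality on prefixes, and integrating over the prefixes $\{e:y_e>t\}$ gives the identity.

(c) Apply (b) to the vector of marginals of $R$ and take expectations. The level set equals $A$ for $a'<t<a$, and the other level sets have nonnegative value.

(d) Partition $A'$ into $s$ independent sets. Scan each one, closing the current piece as soon as one of its costs exceeds $1/2$. Every piece is feasible because $\theta\le1/2$. At most $2d\kappa$ pieces are closed, and at most $s$ remain open. Subadditivity and $\mathrm{OPT}\le1$ give the bound. $\blacksquare$

## Appendix B. Proofs for Section 3

### B.1 Proof of Lemma 3 (balanced coloring)

In Steps 2–5, constants in $O(\cdot)$ depend only on $d$ and $\delta$, and not on $r$.

*Step 1: the potential.* For $k\in\{0,\ldots,\ell\}^K$, let $Q_k$ be the union of $k_i$ distinct uniformly random cells from each class $i$, independently across classes. Put $H(k)=\mathbb Ef(Q_k)$.

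Let $C^\circ$ be the first slot of class $0$. Let $\pi(k)$ be the $\nu$-integral of the probability that $Q(t)\setminus C^\circ$ has cell counts $k$. The measure $\pi$ does not depend on the coloring. It has mass at most $3$ and is supported on $r\le k_0<\ell-r$. The uniform offsets give $\pi(k)\le3r^{-K}$.

Define
$$\omega(k)=\frac{\ell}{k_0}\pi(k)+\frac{\delta}{(\ell+1)^K},\qquad\kappa_m=\langle c_m,\bar x-x\rangle,\qquad\Phi=\sum_k\omega(k)H(k)-\Lambda\|\kappa\|_2^2.$$
The first term of $\omega$ is zero where $\pi$ vanishes. The total mass of $\omega$ is at most $4/\eta$. We choose $\Lambda$ in Step 2, and then require $\theta\le\delta/\Lambda$.

Start with $V_0=\varnothing$ and arbitrary partitions. Allow the following moves, provided that the selection stays admissible:

- move an element to another cell of its class;
- insert an unselected tiny element into a cell of class $0$;
- delete an element of $V_0$;
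- perform one insertion and one deletion together.

Make a move whenever it increases $\Phi$ by more than $1/(n\ell)$. The potential starts at or above $-\Lambda d$ and never exceeds $4n/\eta$. Each evaluation uses at most $2^{K\ell}$ values, and admissibility is a membership test in $P(\mathcal M)$. This proves the query bound. We now analyze the final coloring.

*Step 2: exchanges and budgets.* The set
$$\{y\in[0,1]^{V_*}:x|_{V\setminus V_*}+\delta y\in P(\mathcal M)\}$$
is obtained from the integral polymatroid $\delta^{-1}P(\mathcal M)$ by contracting an integer vector, restricting to $V_*$, and intersecting with the unit cube. It is therefore a matroid polytope (Schrijver, 2003, Chapter 44). Its independent sets are the admissible selections, and it contains $\delta^{-1}x|_{V_*}$.

For $e\in V_0$, let $\psi_e$ be the decrease of $\Phi$ when $e$ is deleted. For $e\in V_*\setminus V_0$, let $\psi_e$ be its increase when $e$ is inserted, averaged over the $\ell$ cells and ignoring admissibility. For a fixed assignment of tiny elements to cells, $\Phi$ is submodular in $V_0$. Thus inserting $e$ and deleting $e'$ gains at least $\psi_e-\psi_{e'}$ on average.

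Let $A$ be an admissible selection. By the matroid exchange lemma (Brualdi, 1969, applied after padding with dummy elements), each element of $A\setminus V_0$ can be inserted into $V_0$ either alone or with the deletion of a partner in $V_0\setminus A$, and the partners are distinct. Sum the stopping conditions for these moves and for deleting each unused element of $V_0\setminus A$. This gives $\psi(A)\le\psi(V_0)+1/\ell$. Averaging over a convex decomposition of $\delta^{-1}x|_{V_*}$,
$$\Xi(\psi):=\sum_{e\in V_*\setminus V_0}x_e\psi_e-\sum_{e\in V_0}(\delta-x_e)\psi_e\le\frac1\ell.\tag{11}$$

Write $\psi=\psi^{\pi}+\psi^{\mathrm{unif}}+\psi^{\mathrm{cost}}$, according to the two terms of $\omega$ and the penalty. Let $U'$ be the largest value of $f$ on a subset of the union of the classes. Since $\bar x\ge\delta$ on this union, the matroid partition theorem covers it by $1/\delta$ independent sets. Lemma 2(d) gives
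$$U'\le\frac{1+2d(1+\|\kappa\|_2)}\delta.$$
By Lemma 2(a), a part of $\omega$ of mass $s$ contributes at least $-2\delta sU'$ to $\Xi$. Expanding the square in the penalty gives
$$\Xi(\psi^{\mathrm{cost}})\ge2\Lambda\delta\|\kappa\|_2^2-\Lambda\delta^2\sum_m\sum_{e\in V_*}(x_e+\bar x_e)c_{m,e}^2\ge2\Lambda\delta\|\kappa\|_2^2-d\delta(2+\|\kappa\|_2).$$

Thus (11) implies $\Lambda\|\kappa\|_2^2=O(1+\|\kappa\|_2)$, with a constant independent of $\Lambda$. Choose $\Lambda$ so large that this forces $\|\kappa\|_2\le\delta$. This proves (C0) and $U'\le U$. Substituting back into (11),
$$\Xi(\psi^\pi)\le\frac1\ell+2\delta^2U+3d\delta=\frac1\ell+(11d+2)\delta.\tag{12}$$

*Step 3: near-additivity.* Fix a class $i$, and let $\mathbf e_i$ be its unit count vector. For $k_i<\ell$, let $C$ be a uniformly random cell of class $i$ among those not chosen for $Q_k$. For $e\in V_i$, put
$$\mathrm{out}_e(k)=\mathbb E\bigl[\mathbf 1\{e\in C\}f(e\mid Q_k)\bigr],\qquad\mathrm{in}_e(k)=\mathbb E\bigl[\mathbf 1\{e\in C\}f(e\mid Q_k\cup C-e)\bigr].$$
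Write $\mathrm{out}(k)$ and $\mathrm{in}(k)$ for their sums over $V_i$, and put $\Delta(k)=H(k+\mathbf e_i)-H(k)$. Submodularity gives
$$\mathrm{in}(k)\le\Delta(k)\le\mathrm{out}(k),\qquad\sigma(k):=\Delta(k-\mathbf e_i)-\Delta(k)\ge0.$$
In particular, $H$ is concave in each coordinate.

Moving $e$ to a uniformly random cell of its class changes $H(k)$, on average, by
$$\mathbb E\bigl[(k_i/\ell-\mathbf 1\{e\in Q_k\})f(e\mid Q_k-e)\bigr].$$
The sum of these changes over $e\in V_i$ is zero if $k_i\in\{0,\ell\}$. Otherwise it is
$$\frac{k_i(\ell-k_i)}\ell\bigl(\mathrm{out}(k)-\mathrm{in}(k-\mathbf e_i)\bigr).$$
These moves do not affect the penalty. The stopping condition therefore gives, with both sums restricted to $0<k_i<\ell$,
$$\sum_k\omega(k)\frac{k_i(\ell-k_i)}\ell\Bigl[(\mathrm{out}-\Delta)(k)+(\Delta-\mathrm{in})(k-\mathbf e_i)\Bigr]\le\frac1\ell+\sum_k\omega(k)\frac{k_i(\ell-k_i)}\ell\sigma(k).\tag{13}$$

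With the other coordinates fixed, summation by parts gives
$$\sum_{k_i=1}^{\ell-1}k_i(\ell-k_i)\sigma(k)=2\sum_{k_i=1}^{\ell-1}H(k)-(\ell-1)\bigl(H|_{k_i=0}+H|_{k_i=\ell}\bigr)\le2\ell U.\tag{14}$$
Since $r=\eta\ell$, we have $\omega(k)=\Theta(\ell^{-K})$ uniformly in $k$. The right side of (13) is consequently $O(1/\ell)$. Every summand on the left is nonnegative, and $k_i(\ell-k_i)/\ell\ge r/2$ when $r\le k_i\le\ell-r$. Hence (13) and (14) imply
$$r^{-K}\sum_{k:\ r\le k_i<\ell-r}\bigl(\mathrm{out}(k)-\mathrm{in}(k)+\sigma(k)\bigr)=O(\ell^{-2}).\tag{15}$$

Consider the pair $(Q,C)$ in (C1), where $C$ belongs to class $i$. Conditional on the offsets and coins, it has the law of $(Q_k,C)$ above, for some $k$ with $r\le k_i<\ell-r$. Each count vector has probability at most $r^{-K}$. Thus (15) proves (C1) for large $r$.

*Step 4: small classes other than class $0$.* For every probe,
$$\frac d{dt}\mathbb Ef(Q(t))=\sum_{i\text{ small}}z_i'(t)\sum_{C\text{ slot of class }i}\mathbb Ef(C\mid Q(t)\setminus C).\tag{16}$$
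An element of a class contributes to $u$ only when it lies in an absent slot. For a small class $i\ge1$, the identity $z_i'=a_i(1-z_i)$ gives
$$\sum_{e\in V_i}x_eu_e(Q(t))=z_i'(t)\sum_{C\text{ slot of class }i}\mathbb E\sum_{e\in C}f(e\mid Q(t)\setminus C).$$
By (15), this exceeds the class-$i$ term of (16) by at most $O(1/\ell)$.

*Step 5: tiny elements.* Use the notation of Step 3 with $i=0$. An element inserted into class $0$ belongs to $Q_k$ with probability $k_0/\ell$, which cancels the factor $\ell/k_0$ in $\omega$. For $e\in V_*\setminus V_0$, this gives
$$\psi_e^\pi=\int\mathbb Ef(e\mid Q(t)\setminus C^\circ)\,d\nu\ge\int u_e\,d\nu.\tag{17}$$
For $e\in V_0$, the definition and submodularity give
$$\psi_e^\pi=\ell\sum_k\pi(k)\,\mathrm{in}_e(k-\mathbf e_0)\ge\ell\sum_k\pi(k)\,\mathrm{in}_e(k).\tag{18}$$

For such an $e$, symmetry among the slots of class $0$ also gives
$$u_e(Q(t))=\tau(t)\,\ell\,\mathbb E\,\mathrm{out}_e(k),\qquad\tau(t)=(1-z_0(t))\frac L\ell=1-3\eta-\delta t,$$
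where $k$ is the count vector of $Q(t)\setminus C^\circ$. Since $1-2\delta\le\tau(t)\le1$,
$$u_e\le\ell\,\mathbb E\,\mathrm{out}_e(k)+3\delta(-u_e)_+.$$
Lemma 2(a) gives $\sum_e(-u_e)_+\le U$. Multiply by $x_e\le\delta$, sum over $V_0$, and integrate against $\nu$. Equations (15), (17), and (18) yield
$$\sum_{e\in V_*}x_e\int u_e\,d\nu\le\Xi(\psi^\pi)+\delta\sum_{e\in V_0}\psi_e^\pi+9\delta^2U+O(1/\ell).$$

Finally, $\mathrm{in}(k-\mathbf e_0)\le\Delta(k)+\sigma(k)$. By (15) and (18),
$$\delta\sum_{e\in V_0}\psi^\pi_e\le\delta\ell\sum_k\pi(k)\Delta(k)+O(1/\ell).$$
Because $Lz_0'=\delta\ell$, the first term on the right is the $\nu$-integral of the class-$0$ term of (16). With (12) and Step 4, the total error is $(47d+11)\delta+O(1/\ell)$. This proves (C2) for large $r$. $\blacksquare$

### B.2 Proof of Lemma 4 (schedule)

(a) The density $\mu$ rises linearly from $9/10$ to $39/38$ and then stays constant. Its integral is $39/38-\frac12\cdot\frac5{12}\cdot\frac{12}{95}=1$. On $[0,t_0]$,
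$$W(t)=1-\frac9{10}t-\frac{72}{475}t^2,\qquad\lambda(t)=\frac{47}{38}t+\frac{72}{475}t^2.$$
On $[t_0,1]$, $\lambda$ increases linearly from $13/24$ to $65/57$.

(b) The formula for $\rho(1,t)$ is immediate. For $t\ge t_0$, $\rho(q,t)$ is nonincreasing in $t$, so assume $t\le t_0$. With $a=b+q$,
$$b\rho(q,t)=a(\mu+1.9W-aW)\le\frac{(\mu+1.9W)^2}{4W}.$$
Since $4b\Gamma=2.8^2$, it suffices to prove $(\mu+1.9W)/2.8\le\sqrt W$. Substitution gives
$$0\le(\mu+1.9W)/2.8\le1-0.502t-0.1t^2.$$
For $0\le t\le5/12$,
$$(1-0.502t-0.1t^2)^2\le1-1.004t+0.096t^2\le1-0.9t-0.152t^2\le W(t).$$
The first inequality uses $0.052004+0.1004t+0.01t^2<0.096$, and the second uses $0.248t<0.104$.

(c) Integration gives
$$I=\frac{47}{76}t_0^2+\frac{24}{475}t_0^3-\frac1{10}\Bigl(\frac{47}{114}t_0^3+\frac{18}{475}t_0^4\Bigr)\in(0.107,0.108).$$
Also $\int_0^1t\mu\,dt\le39/76$, and
$$\int_{t_0}^1\lambda\,dt=\frac7{24}\Bigl(\frac{13}{24}+\frac{65}{57}\Bigr)<0.491.$$
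The left side of the claimed inequality is therefore at least $1-39/760+0.107-0.491/9>1$. $\blacksquare$

## Appendix C. Proofs for Section 4

**Proof of Theorem 6.** Choose $\lceil1/\varepsilon\rceil$ consecutive powers of two $\delta$, all satisfying $51(d+1)^2\delta\le\varepsilon$. For each, choose $r$ large enough for Lemmas 3 and 8. Choose $\theta$ small enough for both lemmas at all these scales. Fix an optimal set $O$.

*Regular states.* Suppose $y\in[0,1]^V$ and $y'=y/(1+\varepsilon)\in P$. For each scale, define
$$x^\delta_e=\begin{cases}y_e',&y_e'<\delta,\\ \delta\lfloor y_e'/\delta\rfloor,&y_e'\ge\delta,\end{cases}\qquad s_e^\delta=\frac{x_e^\delta}{y_e},$$
with $s_e^\delta=1$ when $y_e=0$. Each $x^\delta$ lies in $P$ and is $\delta$-regular.

The relative rounding losses of a coordinate sum to at most $\sum_{\delta\le y'_e}\delta/y'_e\le2$. The average of $s_e^\delta$ over the scales is therefore at least $(1-2\varepsilon)/(1+\varepsilon)\ge1-3\varepsilon$.

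Apply Theorem 5 at each $x^\delta$, obtaining $v^\delta$ and $g^\delta$, and store the colorings. Let $g_e$ be the average of $s_e^\delta g_e^\delta$ over the scales.

For the analysis only, choose a scale uniformly and form $O'$ by retaining each $e\in O$ with probability $s_e^\delta$. Lemma 2(c) gives $\mathbb Ef(O')\ge(1-3\varepsilon)\mathrm{OPT}$. Conditional on the scale,
$$\mathbb E(\mathbf 1_{O'}-x^\delta)_e=s_e^\delta(\mathbf 1_O-y)_e.$$
Averaging (2) for the comparator $O'$ and using $\mathrm{OPT}\le1$ gives
$$\mathrm{OPT}-5\varepsilon\le\Gamma\max_\delta v^\delta+\langle g,\mathbf 1_O-y\rangle.\tag{19}$$

*Infeasible states.* Suppose $y/(1+\varepsilon)\notin P$. Separation returns a violated budget row or a violated rank inequality divided by its rank. This is a vector $a\in[0,1]^V$ with $\langle a,y\rangle>1+\varepsilon$ and $\langle a,\mathbf 1_O\rangle\le1$. Put $g=-a$.

*Iteration.* In both cases $\|g\|_2^2\le25n^3$. Start from $y=0$. Repeatedly replace $y$ by $y+\varepsilon g/(25n^3)$, clipped coordinatewise to $[0,1]$.

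Suppose no stored coloring satisfies $\Gamma v\ge\mathrm{OPT}-6\varepsilon$. Then $\langle g,\mathbf 1_O-y\rangle\ge\varepsilon$ in every iteration, by (19) or by separation. Clipping does not increase the distance to $\mathbf 1_O$, so $\|y-\mathbf 1_O\|_2^2$ drops by at least $\varepsilon^2/(25n^3)$ each time. It starts at most $n$, so this cannot continue for $\lfloor25n^4/\varepsilon^2\rfloor+1$ iterations. Run that many iterations and return the stored coloring of largest value. $\blacksquare$

## Appendix D. Proofs for Section 5

### D.1 Proof of Lemma 8 (rounding a coloring)

*Removing the offsets.* By (C0) and Lemma 2(d), $0\le H\le U$. For $i\ge1$, let $\bar p_i$ be the probability that a slot of class $i$ belongs to the action, and put $\bar p_0=\delta$. Then
$$\delta/2\le\bar p_i\le\min\{a_i,2/3\}.$$
For large classes, the upper bound uses $b+a_i\ge1$.

Let $R$ include every cell of class $i$ independently with probability $\bar p_i$. Its marginals are at most $\bar x$, so they lie in $P(\mathcal M)$.

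We have $v=\mathbb EH(k)$ and $\mathbb Ef(R)=\mathbb EH(k')$, where $k$ and $k'$ are the respective count vectors. Put $k_i^\circ=\lceil\ell\bar p_i\rceil$. The binomial variance bound gives
$$\mathbb E|k_i-k_i^\circ|\le3r+1+\sqrt\ell,\qquad\mathbb E|k_i'-k_i^\circ|\le1+\sqrt\ell.$$
Both $k_i^\circ$ and $\ell-k_i^\circ$ are at least $\delta\ell/2$. By coordinatewise concavity, changing coordinate $i$ from any value $a$ to $k_i^\circ$ changes $H$ by at most $2U|a-k_i^\circ|/(\delta\ell)$. Changing one coordinate at a time gives
$$|v-\mathbb Ef(R)|\le\frac{2KU}{\delta\ell}\bigl(3r+2+2\sqrt\ell\bigr)\le\delta$$
for large $r$, since $6KU\eta/\delta=\delta/2$.

*Splitting cells.* Replacing a cell by two independently included parts, each with the original probability, preserves the marginals. By submodularity, it does not decrease the expected value.

The union of the classes costs at most $2/\delta$ in each row, and $\theta\le\delta^2$. We may therefore split the cells into at most $K\ell+2d/\delta^3$ pieces, each costing at most $2\delta^2$ in every row. For the resulting set $R$,
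$$\mathbb Ec_m(R)\le1+\delta,\qquad\operatorname{Var}c_m(R)\le2\delta^2\,\mathbb Ec_m(R)\le4\delta^2.$$
Hence $\mathbb E(c_m(R)-1+\theta)_+\le4\delta$.

The function
$$\tilde f(S)=f(S)-3d\sum_{m=1}^d(c_m(S)-1+\theta)_+$$
is submodular, and adding a constant makes it nonnegative. Theorem 7 gives an independent set $S$ with $\tilde f(S)\ge v-(12d^2+1)\delta$.

*Restoring the budgets.* Suppose the largest cost of $S$ is $c_m(S)>1$. Lemma 2(a) and (d) give
$$\sum_{e\in S}(f(e\mid S-e))_+\le1+2d\,c_m(S)\le3d\,c_m(S).$$
Some $e\in S$ therefore has $c_{m,e}>0$ and $f(e\mid S-e)\le3d\,c_{m,e}$. Since $c_m(S-e)\ge1-\theta$, deleting $e$ reduces the penalty by at least $3d\,c_{m,e}$. Thus $\tilde f$ does not decrease. After at most $n$ deletions the set is feasible, and $f\ge\tilde f$ proves the claim. $\blacksquare$

### D.2 Proof of Lemma 9 (reduction)

Put $s=\lceil d/(\theta\varepsilon)\rceil$. Enumerate the feasible sets $A$ of size at most $s$, storing each as a candidate. For each $A$, use the objective $S\mapsto f(A\cup S)$ and the contracted matroid. Keep only the non-loops whose cost in every row is at most a $\theta$ fraction of the remaining capacity. Normalize the positive capacities to one. A row of capacity zero retains only zero-cost elements and imposes no further constraint.

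Let $O$ be optimal. If $|O|\le s$, it is a candidate. If $d=0$, no element of $O$ is discarded. Otherwise, order $O$ greedily by largest marginal, and let $A$ consist of its first $s$ elements. By submodularity, every remaining $e\in O$ satisfies
$$f(e\mid A)\le\frac{f(A)-f(\varnothing)}s\le\frac{\mathrm{OPT}}s.$$
Each row excludes at most $1/\theta$ elements of $O\setminus A$. Deleting these loses at most $d\,\mathrm{OPT}/(\theta s)\le\varepsilon\,\mathrm{OPT}$. This residual instance therefore has optimum at least $(1-\varepsilon)\mathrm{OPT}$.

It remains to scale a residual instance with nonempty ground set. Let $f_*$ be the largest value of the empty set or a singleton in that instance. If $f_*=0$, its objective vanishes. Otherwise its optimum lies in $[f_*,nf_*]$, so division by one of the numbers $2^jf_*$, with $0\le j\le\lceil\log_2n\rceil$, makes it $\theta$-reduced.

Try all these scales, stopping each run at the resource bound for reduced instances. Add $A$ to each feasible residual output, and return the best candidate. $\blacksquare$
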